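# A short proof of the convergence rates of needlet algorithms in inverse problems

Claude

*Autonomous unpublished manuscript*

**Abstract:** We give a short proof of the theorem of Kerkyacharian, Petrushev, Picard and Willer on the $\mathbb L_p$ risk of the NEED-D estimator when the SVD basis is of Jacobi type. The needlets are grouped into blocks by resolution level and by dyadic distance to the boundary. One Hölder inequality bounds the risk on a block, and the rates appear in it as the zeros of two affine functions. It then remains to sum a geometric series. The argument is the same in all zones of the parameters and also covers the wavelet scenario. Outside the critical case it removes the extra logarithmic factor of the original bound.

## 1. Introduction

A function $f$ is to be estimated from the observation $Y_\varepsilon=Kf+\varepsilon\dot W$, where $K$ is a linear operator and $\dot W$ is a white noise. The NEED-D algorithm of Kerkyacharian, Petrushev, Picard and Willer [8] inverts $K$ in its Singular Value Decomposition (SVD) basis and thresholds the result in a localized frame built on that basis. The main result of [8], Theorem 3 there, gives the $\mathbb L_p$ rates of this algorithm over Besov balls when the basis consists of Jacobi polynomials.

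The difficulty is that needlets of the same level have very different $\mathbb L_p$ norms. The proof in [8] treats each level as a whole. It establishes weighted embeddings, splits the risk into four terms, and cuts the two main terms at an intermediate level. This level and two auxiliary exponents are then chosen separately in seven configurations of the parameters.

Our idea is to use two indices instead of one. We cut each level into blocks on which the norms are constant up to a factor. On a block, the unweighted Hölder inequality gives a bound depending on a free parameter $\theta\in[0,1]$. The value $\theta=0$ controls the bias, and $\theta=1$ controls the large deviations of the noise. Two values on either side of the rate exponent control everything else. There is no intermediate level to choose, and we never need to know which of the competing rates is the slowest.

We obtain Theorems 1, 2 and 3 of [8], and we keep their numbering. The printed statement of Theorem 3 needs two corrections, which are explained in section 5. One is a sign in the definition of the logarithmic exponent. The other, shared by Theorem 2, concerns the threshold constant and arises only for unbounded operators.

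Sections 2 and 3 describe the model, earlier work and the algorithm. Sections 4 and 5 state the results in the wavelet and Jacobi scenarios. Section 6 contains two lemmas, from which the theorems are deduced in sections 7 and 8. The whole proof of the main theorem consists of sections 6 and 8.1, and it uses no result of [8]. An appendix treats the Jacobi needlets themselves.

## 2. Inverse models

### 2.1. The SVD form of the model

Let $\mathbb H=\mathbb L_2(\mathcal Y,\omega)$ be a real Hilbert space, with $\omega$ a finite measure. Let $K$ be a compact injective operator on $\mathbb H$, with SVD basis $(e_i)_{i\ge0}$ and singular values $(b_i)$. Observing $Y_\varepsilon$ amounts to observing

$$Y_i=b_i\langle f,e_i\rangle+\varepsilon\xi_i,\qquad i\ge0,\tag{1}$$

where the $\xi_i$ are independent standard Gaussian variables. The problem is called regular if $b_i\sim(1+i)^{-\nu}$, where $\sim$ means that the ratio lies between two positive constants. Compactness forces $\nu>0$, but we use only (1) and allow any $\nu>-1/2$.

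In periodic deconvolution, $(e_i)$ is the Fourier basis. Wicksell's problem leads to Jacobi polynomials, with $\nu=1/2$.

### 2.2. Earlier work

Thresholding methods for inverse problems were developed by Donoho [3], Cohen, Hoffmann and Reiß [2], and Johnstone, Kerkyacharian, Picard and Raimondo [5], among others. The Jacobi needlets are due to Petrushev and Xu [12]. Willer [13] showed that the rates of [8] are minimax up to logarithmic factors. The method was extended to the Radon transform in [6, 7]. We know of no proof of the Jacobi-type upper bound other than the one in [8].

Our tools are classical. Lemma 1 is an oracle inequality of the type introduced by Donoho and Johnstone [4]. Bounding the thresholding error by a product of powers of the coefficient and of the threshold is standard; see [9] and [8] itself. Decompositions by level and dyadic annulus are used for embeddings of weighted Besov spaces, for instance by Kühn, Leopold, Sickel and Skrzypczak [10]. Moving an exponent in both directions to gain geometric decay is a familiar device of real interpolation [1]. Our contribution is to combine them so that the case analysis disappears.

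## 3. Needlets and thresholding

Throughout, $1<p<\infty$, $s>0$, $0<\pi,r\le\infty$, $\nu>-1/2$ and $0<\varepsilon\le1/e$. Constants $c,C$ may depend on all the fixed parameters, but not on $\varepsilon$, on $f$ or on the indices of the needlets. We write $x_\pm=\max(\pm x,0)$.

### 3.1. Frames and Besov balls

A needlet system is a tight frame $\{\psi_{j\eta}:j\ge-1,\ \eta\in\mathbb Z_j\}$ of $\mathbb H$, with each $\mathbb Z_j$ finite. Thus $\|\psi_{j\eta}\|_2\le1$ and

$$f=\sum_{j\ge-1}\sum_{\eta\in\mathbb Z_j}\beta_{j\eta}\psi_{j\eta},\qquad\beta_{j\eta}=\langle f,\psi_{j\eta}\rangle .$$

Level $-1$ consists of one constant function. For $j\ge0$, the number $\psi^i_{j\eta}=\langle\psi_{j\eta},e_i\rangle$ vanishes unless $2^{j-1}<i<2^{j+1}$. As in all three theorems of [8], we assume that for every $j$ and all real numbers $x_\eta$,

$$\Big\|\sum_{\eta\in\mathbb Z_j}x_\eta\psi_{j\eta}\Big\|_p^p\le C\sum_{\eta\in\mathbb Z_j}|x_\eta|^p\|\psi_{j\eta}\|_p^p.\tag{2}$$

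The Besov ball $\widetilde B^s_{\pi,r}(M)$ is the set of $f$ such that $\|(M_j)_j\|_{l_r}\le M$, where

$$M_j=2^{js}\big\|\big(\beta_{j\eta}\|\psi_{j\eta}\|_\pi\big)_{\eta\in\mathbb Z_j}\big\|_{l_\pi}.\tag{3}$$

### 3.2. The NEED-D algorithm

The variable $\hat\beta_{j\eta}=\sum_iY_i\psi^i_{j\eta}/b_i$ is Gaussian, with mean $\beta_{j\eta}$ and variance at most $\varepsilon^2\sigma_j^2$, where $\sigma_j^2=\max_\eta\sum_i(\psi^i_{j\eta}/b_i)^2$. Our second standing assumption is

$$\sigma_j\le C2^{j\nu}.\tag{4}$$

It holds in every regular problem, because only indices $i\sim2^j$ contribute and $\sum_i(\psi^i_{j\eta})^2\le1$.

Put $t_\varepsilon=\varepsilon\sqrt{\log(1/\varepsilon)}$ and $\tau_j=\kappa t_\varepsilon\sigma_j$. Let $J$ be the largest integer with $2^{J(\nu+1/2)}\le1/t_\varepsilon$. The estimator is

$$\hat f=\sum_{j,\eta}\tilde\beta_{j\eta}\psi_{j\eta},\qquad\tilde\beta_{j\eta}=\hat\beta_{j\eta}\,I\{|\hat\beta_{j\eta}|\ge\tau_j,\ j\le J\}.$$

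### 3.3. The rate exponents

For $\gamma\ge-1/2$ we write $d=2(\gamma+1)$ and

$$D=s+\nu+\tfrac12,\qquad D_\gamma=s+\nu+d\big(\tfrac12-\tfrac1\pi\big),\qquad\mu(s)=\frac sD,\qquad\mu(s,\gamma)=\frac{s-d(\frac1\pi-\frac1p)}{D_\gamma}.$$

Following [8], we also put

$$\delta_p=1-(p-2)\big(\gamma+\tfrac12\big),\qquad\delta_s=s\delta_p-p(2\nu+1)(\gamma+1)\big(\tfrac1\pi-\tfrac1p\big).$$

Clearing denominators gives

$$\delta_s=pDD_\gamma\,[\mu(s,\gamma)-\mu(s)].\tag{5}$$

## 4. NEED-D in the wavelet scenario

In this section, $B^s_{\pi,r}(M)$ denotes the ball obtained by writing $2^{j(1/2-1/\pi)}$ in place of $\|\psi_{j\eta}\|_\pi$ in (3).

**Theorem 1.** *Assume (2), (4), $\operatorname{Card}\mathbb Z_j\le C2^j$ and $\|\psi_{j\eta}\|_p\le C2^{j(1/2-1/p)}$. Let $\kappa^2>2p$, $s\ge1/\pi$ and $\mu=\min\{\mu(s),\mu(s,-\frac12)\}$. Then for $f\in B^s_{\pi,r}(M)$,*

$$\mathbb E\|\hat f-f\|_p^p\le\begin{cases}C\,t_\varepsilon^{\mu p}&\text{if }s\ne(\nu+\frac12)(\frac p\pi-1),\\[2pt] C[\log(1/\varepsilon)]^{p-1}\,t_\varepsilon^{\mu p}&\text{if }s=(\nu+\frac12)(\frac p\pi-1)\text{ and }r\le\pi.\end{cases}$$

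We prove this in section 7.

*Remark:* By (5), $\mu=\mu(s)$ exactly when $s\ge(\nu+\frac12)(\frac p\pi-1)$. So $\mu$ is the exponent of [8, Theorem 1], where $\kappa^2\ge16p$ is assumed and the logarithmic factor is present in both cases. ◇

## 5. NEED-D in the Jacobi scenario

Let $\alpha\ge\beta>-1/2$, and put

$$g=\max\Big\{\frac12,\ (\alpha+1)\Big(1-\frac2p\Big)\Big\},\qquad\lambda=\frac{\nu+g}{\nu+1/2}.\tag{6}$$

Note that $g=1/2$ exactly when $p\le2+\frac1{\alpha+1/2}$. When $\pi=p$, it is enough to control the sum of the norms over a level.

**Theorem 2.** *Assume (2), (4) and $\sum_{\eta\in\mathbb Z_j}\|\psi_{j\eta}\|_p^p\le C2^{jpg}$. Let $\kappa^2>2p\lambda$. Then for $f\in\widetilde B^s_{p,r}(M)$,*

$$\mathbb E\|\hat f-f\|_p^p\le C\,t_\varepsilon^{\mu p},\qquad\mu=\frac s{s+\nu+g}.$$

For general $\pi$ we use the hypotheses (25), (30) and (31) of [8], which can be written as follows. For $j\ge0$, the set $\mathbb Z_j$ consists of two halves. One is attached to the endpoint $1$ and to $\gamma=\alpha$, the other to the endpoint $-1$ and to $\gamma=\beta$. Each half has at most $2^j$ points, numbered $k=1,2,\dots$ from its endpoint, and

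$$\|\psi_{j\eta}\|_q\sim w_{j\eta}^{1/q-1/2}\quad\text{for }q\in\{p,\pi\},\qquad\text{where }w_{j\eta}=2^{-jd}k^{d-1}.\tag{7}$$

**Theorem 3.** *Assume (2), (4) and (7). Let $\kappa^2>2p\lambda$, and suppose that*

$$s>\max\Big\{0,\ \tfrac12-2(\gamma+1)\big(\tfrac12-\tfrac1\pi\big),\ 2(\gamma+1)\big(\tfrac1\pi-\tfrac1p\big)\Big\}\quad\text{for }\gamma\in\{\alpha,\beta\}.\tag{8}$$

*Put $\mu=\min\{\mu(s),\mu(s,\alpha),\mu(s,\beta)\}$. Then for $f\in\widetilde B^s_{\pi,r}(M)$,*

$$\mathbb E\|\hat f-f\|_p^p\le\begin{cases}C\,t_\varepsilon^{\mu p}&\text{if }\mu(s)\notin\{\mu(s,\alpha),\mu(s,\beta)\},\\[2pt] C[\log(1/\varepsilon)]^p\,t_\varepsilon^{\mu p}&\text{otherwise.}\end{cases}\tag{9}$$

*In particular,*

$$\mathbb E\|\hat f-f\|_p^p\le C[\log(1/\varepsilon)]^{p-1+a}\big[\varepsilon\sqrt{\log(1/\varepsilon)}\big]^{\mu p},\tag{10}$$

*where $a=\max\{a(\alpha),a(\beta)\}$ and (taking limits if $\pi=\infty$)*

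$$a(\gamma)=\begin{cases}I\{\delta_p=0\}&\text{if }(p-\pi)\delta_p\le0,\\[4pt]\dfrac{(\gamma+\frac12)(\pi-p)}{(\pi-2)(\gamma+\frac12)-1}+I\{\delta_s=0\}&\text{if }(p-\pi)\delta_p>0.\end{cases}$$

Both theorems are proved in section 8.

*Remarks:*

1. Inequality (10) is the bound of [8, Theorem 3]. We have written the two conditions on $(p-\pi)\delta_p$ as they occur in the case analysis of section 8 of [8]. In the printed formula for $a(\gamma)$ their signs are reversed, which is a misprint. Indeed, with the printed signs, take $\alpha=\beta$, $p=2$ and $\pi\uparrow2+\frac1{\alpha+1/2}$. Then $a\to-\infty$, and the risk would be $o(\varepsilon^{2\mu})$, contrary to the minimax lower bound [13].

2. The condition on the threshold in [8] is $\kappa^2\ge16p(1+4x)$, where $x=\max_{\gamma\in\{\alpha,\beta\}}(\frac\gamma2-\frac{\gamma+1}p)_+$. Since $g\le1+2x$, we have $\lambda<8+28x$ whenever $\nu>-3/7$. Hence that condition implies ours for every bounded operator, and in particular for the compact operators of [8]. It also implies ours for all $\nu>-1/2$ when $g=1/2$. If $g>1/2$ and $\nu$ approaches $-1/2$, no choice of $\kappa$ independent of $\nu$ can work, as we show in section 9.3. ◇

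## 6. Two elementary inequalities

For $Q\subset\mathbb Z_j$ and $0\le\theta\le1$, put (with $0^0=1$)

$$E_Q=\Big(\mathbb E\Big\|\sum_{\eta\in Q}(\tilde\beta_{j\eta}-\beta_{j\eta})\psi_{j\eta}\Big\|_p^p\Big)^{1/p},\qquad R_Q(\theta)=\tau_j^\theta\Big(\sum_{\eta\in Q}|\beta_{j\eta}|^{(1-\theta)p}\|\psi_{j\eta}\|_p^p\Big)^{1/p}.$$

**Lemma 1.** *Let $\lambda>0$ be any number with $\kappa^2>2p\lambda$. For all $\theta\in[0,1]$,*

$$E_Q\le CR_Q(\theta)+C\varepsilon^\lambda R_Q(1)\quad\text{if }j\le J,\qquad\qquad E_Q\le CR_Q(0)\quad\text{if }j>J.$$

*Proof.* For $j>J$ this is (2). Let $j\le J$, and define $c\in(0,1)$ by $c^3\kappa^2=2p\lambda$. Write $Z=\hat\beta_{j\eta}-\beta_{j\eta}$ and $X=|\tilde\beta_{j\eta}-\beta_{j\eta}|$. We always have $X\le|Z|+\tau_j$.

Suppose $|Z|\le c\tau_j$, so that $X\le2\tau_j$. If the coefficient is discarded, then $X=|\beta_{j\eta}|$. If it is kept, then $X=|Z|\le\tau_j\le|\beta_{j\eta}|/(1-c)$. Either way,

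$$X\le C\min(|\beta_{j\eta}|,\tau_j)\le C|\beta_{j\eta}|^{1-\theta}\tau_j^\theta.$$

If $|Z|>c\tau_j$, then $X\le C|Z|$. With $\xi$ standard Gaussian,

$$\begin{aligned}\mathbb E|Z|^pI\{|Z|>c\tau_j\}&\le(\varepsilon\sigma_j)^p\,\mathbb E|\xi|^pI\{\xi^2>c^2\kappa^2\log(1/\varepsilon)\}\\&\le(\varepsilon\sigma_j)^p\,\varepsilon^{c^3\kappa^2/2}\,\mathbb E|\xi|^pe^{c\xi^2/2}\le C(\varepsilon^\lambda\tau_j)^p.\end{aligned}$$

Inserting these two bounds in (2) completes the proof. □

Taking $\theta=1$ shows that level $-1$ contributes at most $Ct_\varepsilon$. Hence, for any partition of the levels $j\ge0$ into sets $Q$, Minkowski's inequality gives

$$(\mathbb E\|\hat f-f\|_p^p)^{1/p}\le Ct_\varepsilon+\sum_QE_Q.\tag{11}$$

We now fix $\gamma\ge-1/2$ with $D_\gamma>0$, and introduce three affine functions:

$$\begin{aligned}\rho(\theta)&=\tfrac1p-\tfrac{1-\theta}\pi,\\ A(\theta)&=\theta(s+\nu)-s+\tfrac\theta2=D\,(\theta-\mu(s)),\\ B(\theta)&=\theta(s+\nu)-s+d\big(\tfrac\theta2-\rho(\theta)\big)=D_\gamma\,(\theta-\mu(s,\gamma)).\end{aligned}\tag{12}$$

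**Lemma 2.** *Let $j=l+m$ with $l,m\ge0$, and put $w=2^{-l-dm}$. Suppose that $Q\subset\mathbb Z_j$ satisfies*

$$\operatorname{Card}Q\le C2^l,\qquad\max_{\eta\in Q}\|\psi_{j\eta}\|_p\le Cw^{\frac1p-\frac12},\qquad\|(\beta_{j\eta})_{\eta\in Q}\|_{l_\pi}\le CM_j2^{-js}w^{\frac12-\frac1\pi}.$$

*Then for all $\theta\in[0,1]$,*

$$R_Q(\theta)\le CM_j^{1-\theta}\,t_\varepsilon^\theta\;2^{\,l[A(\theta)+\rho(\theta)_-]+mB(\theta)}.\tag{13}$$

*Proof.* Write $\rho=\rho(\theta)$. Comparing the norms of $l_p$ and $l_{\pi/(1-\theta)}$ on the finite set $Q$ gives

$$\big\|(|\beta_{j\eta}|^{1-\theta})_{\eta\in Q}\big\|_{l_p}\le(\operatorname{Card}Q)^{\rho_+}\,\|(\beta_{j\eta})_{\eta\in Q}\|_{l_\pi}^{1-\theta}.$$

Since $\tau_j\le Ct_\varepsilon2^{j\nu}$, we get

$$R_Q(\theta)\le CM_j^{1-\theta}\,t_\varepsilon^\theta\,2^{j[\theta(s+\nu)-s]}\,w^{\rho-\theta/2}\,2^{l\rho_+}.$$

This is (13), because $\rho_+-\rho=\rho_-$. □

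## 7. Proof of Theorem 1

We take $Q=\mathbb Z_j$ in (11), $\lambda=1$ in Lemma 1, and $\gamma=-\frac12$, $l=j$, $m=0$ in Lemma 2. Here $d=1$, so $B=A-\rho$ and (13) becomes

$$R_{\mathbb Z_j}(\theta)\le CM_j^{1-\theta}\,t_\varepsilon^\theta\,2^{j\max\{A(\theta),B(\theta)\}}.$$

Since $s\ge1/\pi$, we have $0<\mu<1$, and both slopes $D,D_\gamma$ are at least $\nu+\frac12$. Therefore

$$\sum_{j>J}R_{\mathbb Z_j}(0)\le C2^{-J(\nu+1/2)\mu}\le Ct_\varepsilon^\mu,\qquad\varepsilon\sum_{j=0}^JR_{\mathbb Z_j}(1)\le C\varepsilon t_\varepsilon2^{J(\nu+1/2)}\le C\varepsilon.$$

It remains to sum $\min_\theta R_{\mathbb Z_j}(\theta)$ over $0\le j\le J$.

If $s\ne(\nu+\frac12)(\frac p\pi-1)$, then $A$ and $B$ have different zeros by (5). On a small interval $[\mu-h,\mu+h]\subset(0,1)$, their maximum thus equals $D'(\theta-\mu)$, where $D'$ is one of the two slopes. The better of the choices $\theta=\mu\pm h$ gives the bound $Ct_\varepsilon^\mu2^{-h|D'j+\log_2t_\varepsilon|}$, whose sum over $j$ is at most $Ct_\varepsilon^\mu$.

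Otherwise $A(\mu)=B(\mu)=0$. Then $\rho(\mu)=0$, that is, $1-\mu=\pi/p$. We take $\theta=\mu$. As $r\le\pi$, Hölder's inequality bounds the sum by $Ct_\varepsilon^\mu\sum_{j=0}^JM_j^{\pi/p}\le Ct_\varepsilon^\mu(J+1)^{1-1/p}$. Finally, $J+1\le C\log(1/\varepsilon)$. □

## 8. Proof of Theorems 2 and 3

Let $\lambda$ be as in (6). Since $\varepsilon\le t_\varepsilon$, the definition of $J$ gives

$$\varepsilon^\lambda2^{J(\nu+g)}\le1.\tag{14}$$

### 8.1. Proof of Theorem 3

Condition (8) gives $0<\mu<1$ and $D,D_\alpha,D_\beta>\nu+\frac12$. By (11), we may treat the two halves of the frame separately. Fix one of them, with parameter $\gamma$, and note that $d>1$.

For $l,m\ge0$, let $Q_{lm}$ be the set of points of this half with

$$j=l+m,\qquad2^l\le k<2^{l+1}.$$

These blocks partition the half. The block $Q_{lm}$ has at most $2^l$ points, and on it $w_{j\eta}\sim2^{-l-dm}$. By (3) and (7), Lemma 2 applies, so $R_{lm}:=R_{Q_{lm}}$ satisfies (13) with $M_j\le M$. By Lemma 1, we have to bound

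$$I+II+III=\sum_{l+m>J}R_{lm}(0)+\varepsilon^\lambda\sum_{l+m\le J}R_{lm}(1)+\sum_{l+m\le J}\min_\theta R_{lm}(\theta).$$

**The term $I$.** At $\theta=0$, the coefficients of $l$ and $m$ in (13) are $-s+(\frac1\pi-\frac1p)_+$ and $-s+d(\frac1\pi-\frac1p)$. Both are at most $-s'$, where

$$s'=s-d\big(\tfrac1\pi-\tfrac1p\big)_+=\min\{D\mu(s),\,D_\gamma\mu(s,\gamma)\}>(\nu+\tfrac12)\mu.$$

Hence $I\le C\sum_{j>J}(j+1)2^{-js'}\le C2^{-J(\nu+1/2)\mu}\le Ct_\varepsilon^\mu$.

**The term $II$.** At $\theta=1$, the two coefficients are $\nu+\frac12$ and $\nu+(\gamma+1)(1-\frac2p)$. Both are at most $\nu+g$. By (14), $II\le C(J+1)^2t_\varepsilon\le Ct_\varepsilon^\mu$.

**The term $III$.** The definition of $\mu$ gives $A(\mu)\le0$ and $B(\mu)\le0$. By (12),

$$d\,\rho(\mu)=A(\mu)-B(\mu)+(d-1)\frac\mu2>A(\mu).$$

By continuity, we can fix $h>0$ such that both values $\theta=\mu\pm h$ lie in $(0,1)$ and satisfy $\rho(\theta)_-\le-A(\mu)/d$. Put

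$$u=-\big(1-\tfrac1d\big)A(\mu)\ge0,\qquad v=-B(\mu)\ge0,\qquad L=\log_2(1/t_\varepsilon).$$

For these two values of $\theta$, (13) gives $R_{lm}(\theta)\le Ct_\varepsilon^\mu\,2^{-ul-vm}\,2^{(\theta-\mu)(Dl+D_\gamma m-L)}$. Choosing the better one, we get

$$\min_\theta R_{lm}(\theta)\le Ct_\varepsilon^\mu\;2^{-ul-vm}\;2^{-h|Dl+D_\gamma m-L|}.\tag{15}$$

Since $D,D_\gamma>0$, the sum of the last factor over either index is bounded, uniformly in the other index and in $L$. Thus we always have $III\le C(J+1)t_\varepsilon^\mu$.

If $\mu(s)\ne\mu(s,\gamma)$, then $u>0$ or $v>0$. We sum first over $m$ if $u>0$, and first over $l$ otherwise. What remains is a convergent geometric series, so $III\le Ct_\varepsilon^\mu$. Since $J+1\le C\log(1/\varepsilon)$, this proves (9).

**From (9) to (10).** The fraction in $a(\gamma)$ equals $y/(y+\delta_p)$, with $y=(p-\pi)(\gamma+\frac12)$. It is positive when $(p-\pi)\delta_p>0$, so $a\ge0$. If $\mu(s)=\mu(s,\gamma)$, then $\delta_s=0$ by (5). The definition of $\delta_s$ then shows that $\delta_p$ and $p-\pi$ either both vanish or have a positive product. In both situations $a(\gamma)\ge1$. □

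### 8.2. Proof of Theorem 2

We take $Q=\mathbb Z_j$ in (11). The hypotheses give $R_{\mathbb Z_j}(0)\le M2^{-js}$ and $R_{\mathbb Z_j}(1)\le Ct_\varepsilon2^{j(\nu+g)}$. Let $j_0$ be the largest integer with $2^{j_0(s+\nu+g)}\le1/t_\varepsilon$, so that $j_0\le J$. We apply Lemma 1 with $\theta=1$ for $j\le j_0$ and with $\theta=0$ for $j>j_0$. By (14),

$$(\mathbb E\|\hat f-f\|_p^p)^{1/p}\le C\big(t_\varepsilon+t_\varepsilon2^{j_0(\nu+g)}+2^{-j_0s}\big)\le Ct_\varepsilon^\mu.\qquad\square$$

## 9. Appendix: Jacobi needlets

As in [8], conditions (2) and (7) are hypotheses of Theorem 3, so the proofs above do not depend on this appendix. For the Jacobi needlets, [8] verifies them with a weighted Fefferman–Stein inequality and with lower bounds derived from Bessel asymptotics. We show that neither tool is needed to obtain the rates over Besov spaces defined by polynomial approximation.

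### 9.1. Definition and localization

Let $\omega$ be the probability measure on $[-1,1]$ with density proportional to $(1-x)^\alpha(1+x)^\beta$, and let $(e_i)$ be its orthonormal polynomials. Let $\varphi\ge0$ be a $C^\infty$ function supported in $[\frac12,2]$, with $\sum_{j\ge0}\varphi^2(2^{-j}x)=1$ for $x\ge1$. Let $\mathbb Z_j$ be the set of zeros of $e_{2^{j+1}}$, and let $c_\eta$ be the corresponding Gauss quadrature weights. The needlets of [12] are

$$\psi_{j\eta}=\sqrt{c_\eta}\,\Lambda_j(\cdot,\eta),\qquad\Lambda_j(x,y)=\sum_i\varphi(2^{-j}i)e_i(x)e_i(y).$$

Together with the constant $1$ they form a tight frame. Put

$$W_j(x)=(1-x+4^{-j})^{\alpha+\frac12}(1+x+4^{-j})^{\beta+\frac12},\qquad\Delta_j(x,y)=1+2^j|\arccos x-\arccos y|.$$

We use the following known facts; see [12] and [11, sections 1–2].

(a) For every $N$, $|\Lambda_j(x,y)|\le C_N2^j\,(W_j(x)W_j(y))^{-1/2}\,\Delta_j(x,y)^{-N}$.

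(b) $W_j(x)\le CW_j(y)\,\Delta_j(x,y)^{2\alpha+1}$.

(c) The angles $\arccos\eta$, $\eta\in\mathbb Z_j$, are $c2^{-j}$-separated. The $k$-th node from an endpoint lies at angular distance $\sim k2^{-j}$ from it, and $c_\eta\sim2^{-j}W_j(\eta)$.

By (c), $c_\eta\sim w_{j\eta}$. Then (a) and (b) give $|\psi_{j\eta}(x)|\le C_Nw_{j\eta}^{-1/2}\Delta_j(x,\eta)^{-N}$ for every $N$. In the variable $\arccos x$, the density of $\omega$ is at most $CW_j(x)\le C2^jw_{j\eta}\Delta_j(x,\eta)^{2\alpha+1}$. Hence the functions $H_\eta=w_{j\eta}^{1/2}|\psi_{j\eta}|$ satisfy

$$\sum_{\eta\in\mathbb Z_j}H_\eta\le C,\qquad\int H_\eta\,d\omega\le Cw_{j\eta}.\tag{16}$$

### 9.2. Linear combinations of needlets and Besov spaces

The next statement is an instance of Schur's test.

**Proposition 1.** *For $1\le q\le\infty$ and $j\ge0$,*

$$\Big\|\sum_\eta x_\eta\psi_{j\eta}\Big\|_q\le C\big\|(x_\eta w_{j\eta}^{\frac1q-\frac12})_\eta\big\|_{l_q},\qquad\big\|(\langle F,\psi_{j\eta}\rangle w_{j\eta}^{\frac1q-\frac12})_\eta\big\|_{l_q}\le C\|F\|_q.$$

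*Proof.* For $q=\infty$ both bounds follow directly from (16). For $q<\infty$, Hölder's inequality and (16) give

$$\Big|\sum_\eta x_\eta\psi_{j\eta}\Big|^q\le C\sum_\eta|x_\eta|^qw_{j\eta}^{-q/2}H_\eta,\qquad|\langle F,\psi_{j\eta}\rangle|^qw_{j\eta}^{1-q/2}\le C\int|F|^qH_\eta\,d\omega.$$

We integrate the first inequality, sum the second over $\eta$, and use (16) again. □

**Corollary 1.** *Consider a regular problem with the Jacobi needlets. Let $1\le\pi\le\infty$ and $\kappa^2>2p\lambda$, and assume (8). Then (9) and (10) hold for all $f\in\mathbb H$ such that*

$$\inf_{\deg P<n}\|f-P\|_\pi\le Mn^{-s},\qquad n\ge1.$$

*Proof.* For $j\ge0$, the needlet $\psi_{j\eta}$ is orthogonal to all polynomials $P$ of degree at most $2^{j-1}$. Proposition 1 with $F=f-P$ therefore gives $\|(\beta_{j\eta}w_{j\eta}^{1/\pi-1/2})_\eta\|_{l_\pi}\le CM2^{-js}$. It also gives (2) with $w_{j\eta}^{1/p-1/2}$ in place of $\|\psi_{j\eta}\|_p$. Sections 6 and 8.1 now apply unchanged, with $w_{j\eta}^{1/q-1/2}$ written for $\|\psi_{j\eta}\|_q$ throughout. □

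### 9.3. The threshold constant for $\nu$ close to $-1/2$

We justify the last claim of Remark 2 in section 5. Let $g>1/2$ and fix $\kappa$. Take $f=0$ and $b_i=(1+i)^{-\nu}$, with $-\frac12<\nu<0$. Choose $\varphi$ positive on $[\frac35,\frac53]$, so that $\|\psi_{j\eta}\|_2\ge c$ by [11, section 3]. The constants below do not depend on $\nu$, and $\varepsilon$ is small.

Let $\psi$ be the needlet of level $J-1$ nearest to the endpoint $1$, and let $Z$ be its empirical coefficient. Then $Z$ is centered Gaussian, with standard deviation at least $c\varepsilon2^{J\nu}$. The frame expansion of $\psi$ involves only the levels $J-2\le j\le J$, and by linearity $Z=\sum_{j,\eta}\hat\beta_{j\eta}\langle\psi,\psi_{j\eta}\rangle$.

We have $\|\psi\|_1\le C2^{-J(\alpha+1)}$ and $w_{j\eta}^{1/2}\ge2^{-j(\alpha+1)}$. So Proposition 1 with $q=1$ gives $\sum_{j,\eta}|\langle\psi,\psi_{j\eta}\rangle|\le C$. Thresholding moves each coefficient by at most $\tau_j$, whence

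$$|\langle\hat f,\psi\rangle-Z|\le Ct_\varepsilon2^{J\nu}.$$

It follows that $|\langle\hat f,\psi\rangle|\ge t_\varepsilon2^{J\nu}$ with probability at least $c\varepsilon^C$. Proposition 1 also gives $\|\psi\|_{p/(p-1)}\le C2^{-Jg}$. By Hölder's inequality,

$$\mathbb E\|\hat f\|_p^p\ge c\,\varepsilon^C\big(t_\varepsilon2^{J(\nu+g)}\big)^p\ge c\,\varepsilon^C\,t_\varepsilon^{-p(\lambda-1)}.$$

Now $\lambda\to\infty$ as $\nu\downarrow-\frac12$. For $\nu$ close enough to $-\frac12$, the risk at $f=0$ therefore tends to infinity as $\varepsilon\to0$.
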